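\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Rcal}{\mathcal{R}}

\title{Counting Stick Knots by Alexander Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Why do \(N\) straight sticks suffice to tie factorially many different knots?
Kolpakov and Rivin proved that the number of knot types with stick number at
most \(N\) lies between \(N^{(2/3+o(1))N}\) and \(N^{(3+o(1))N}\).  Their lower
bound rests on an injection of pure braid groups into the set of knots.  We
give a short direct proof that needs only the Alexander polynomial and raises
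the constant \(2/3\) to \(3/2\).  A polygonal path spells a binary word by
piercing colored rectangles.  Doubling the path produces a knot, and one real
root of its Alexander polynomial determines the word.  The upper bound is a
single application of Warren's theorem.
\end{abstract}

\section{Introduction}

Let \(\Kcal_N\) be the set of ambient isotopy classes of unoriented knots in
\(\R^3\) represented by polygons with at most \(N\) edges.  Kolpakov--Rivin
\cite{KolpakovRivin} proved that \(\log|\Kcal_N|=\Theta(N\log N)\), and more
precisely that
\[
    N^{(2/3+o(1))N}\le|\Kcal_N|\le N^{(3+o(1))N},
\]
where the lower bound holds even for prime satellite knots.

Most of the depth of their proof is on the lower side.  The knots are
distinguished by a theorem of Malyutin--Stupakov \cite{MalyutinStupakov}, which
injects pure braid groups into the set of prime satellite knots with control on
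the arc index.  The Huh--Oh inequality \cite{HuhOh} converts arcs into sticks.
The braids are then counted by means of Garside normal forms, the RSK
correspondence, and the asymptotics of Euler numbers.

The proof in this note uses none of these results.  We count roots of Alexander
polynomials instead of knots.  A knot in \(\Kcal_N\) contributes fewer than
\(N^2\) positive roots, and a root is certified by exhibiting one coloring of
one diagram.  We therefore never have to decide whether two of our knots are
isotopic.  The steps are:
\begin{itemize}
    \item fewer than \(N^2\) cubic hypersurfaces separate the knot types of
    \(N\)-gons, so \(|\Kcal_N|\le2(4eN)^{3N}\);
    \item doubling a path that pierces colored rectangles produces a knot with
    a prescribed Alexander root;
    \item paths with \(k\) interior vertices spell at least \((m/b)^{3k}\)
    binary words in a system of \(24m\) rectangles, for an absolute constant
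    \(b\), and different words prescribe different roots; and
    \item taking \(m\) near \(N/\log N\) gives
    \[
        |\Kcal_N|\ge N^{(3/2+o(1))N},
    \]
    while cabling gives \(N^{(3/4+o(1))N}\) prime satellite knots.
\end{itemize}

Several ingredients come from earlier work.  The cubic walls in polygon space
are due to Calvo \cite{Calvo}, and the idea of counting their chambers is that
of \cite{KolpakovRivin}.  Our upper bound is the same argument with the
normalizations and the auxiliary quartic walls removed.  Counts of this kind for
point configurations go back to Goodman--Pollack and Alon
\cite{GoodmanPollack,Alon}.  The scale \(N/\log N\) also appears in
\cite{KolpakovRivin}, and an earlier exponential lower bound is due to
Randell--Simon--Tokle \cite{RandellSimonTokle}.

Our doubling is the classical fusion of a trivial link along bands.  That the
Alexander polynomial of such a knot can be read from the passages of the bands
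through the spanning disks goes back to Terasaka \cite{Terasaka}; see also
Fox--Milnor \cite{FoxMilnor}.  Recovering a word from a real root is a variant
of the digit expansions of R\'enyi and Parry \cite{Renyi,Parry}.  What we add is
the count by roots, together with a configuration of rectangles that stores
about \(3\log_2m\) bits in each vertex of a band.

\section{A cubic upper bound}

Identify a labeled closed \(N\)-gon with its vertex list
\((p_1,\ldots,p_N)\in\R^{3N}\).  The embedded nonplanar polygons form an open
set \(E_N\).  Let \(C_N\) be the number of its components.  This is the chamber
number of \cite{KolpakovRivin}: by centering and polar decomposition, \(E_N\) is
the product of their normalized space with a convex set.

We use Warren's theorem \cite[Theorem 2]{Warren}.  Given \(s\ge n\) real
polynomials of degree at most \(d\) on \(\R^n\), the set on which none of them
vanishes has at most
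\begin{equation}\label{eq:warren}
    2(2d)^n\sum_{j=0}^n2^j\binom sj\le2\left(\frac{4eds}{n}\right)^n
\end{equation}
connected components.

\begin{theorem}[Upper bound]\label{thm:upper}
For \(N\ge4\),
\[
    |\Kcal_N|\le C_N\le2(4eN)^{3N}.
\]
\end{theorem}

\begin{proof}
Subdividing edges and perturbing shows that every type in \(\Kcal_N\) occurs in
\(E_N\).  The knot type is locally constant there, so \(|\Kcal_N|\le C_N\).

For each pair of nonadjacent edges \(p_ip_{i+1}\) and \(p_jp_{j+1}\), consider
the nonzero cubic
\[
    \det(p_{i+1}-p_i,\;p_j-p_i,\;p_{j+1}-p_i).
\]
Let \(U\subset\R^{3N}\) be the dense set on which none of these vanishes.  In a
polygon from \(U\), nonadjacent edges are skew.  This applies to \(p_ip_{i+1}\)
and \(p_{i+2}p_{i+3}\), so no three consecutive vertices are collinear.  Hence
\(U\subset E_N\), and by density every component of \(E_N\) contains a component
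of \(U\).  Apply \eqref{eq:warren} with \(d=3\), \(n=3N\), and \(s=N^2\),
repeating polynomials as needed.
\end{proof}

\begin{remark}[The exponent \(3N-12\)]
The bound is stated in \cite{KolpakovRivin} as \(C_N\le2(AN)^{3N-12}\) for an
absolute constant \(A\).  This follows with \(A=(64e)^5\).  For \(N\ge5\), use
\(N^{12}\le16^{3N}\) and \(3N\le5(3N-12)\).  For \(N=4\), the two orientations
of a tetrahedron give \(C_4=2\).
\end{remark}

\section{Colorings and doubled paths}

Fix \(t>0\).  For \(c\in\R\), put
\[
    h_c(u)=c+t(u-c).
\]
A \emph{\(t\)-coloring} of an oriented knot diagram assigns a real number to
each arc, subject to the following rule at every crossing.  If the overstrand
has color \(c\) and the understrand has color \(u\) on its right, then the
understrand has color \(h_c(u)\) on its left.  The direction of the understrand
plays no role.  Constant assignments are always colorings.

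For a diagram of \(K\) with \(n\) crossings, these are \(n\) linear equations in
\(n\) unknowns.  Their matrix is the Alexander matrix of the Wirtinger
presentation.  Each of its minors of order \(n-1\) equals, up to a factor
\(\pm t^j\), the Alexander polynomial \(\Delta_K(t)\), a knot invariant with
\(\Delta_K(1)=\pm1\) \cite{CrowellFox}.  Let
\[
    \Rcal_N=\{t>0:\Delta_K(t)=0\text{ for some }K\in\Kcal_N\}.
\]

\begin{lemma}[Few roots per knot]\label{lem:few}
If a diagram of \(K\) has a nonconstant \(t\)-coloring, then \(\Delta_K(t)=0\).
If \(K\in\Kcal_N\), then \(\Delta_K\) has fewer than \(N^2\) positive roots.  In
particular,
\[
    |\Kcal_N|\ge|\Rcal_N|/N^2.
\]
\end{lemma}

\begin{proof}
Subtract a constant so that one arc has color \(0\).  The other \(n-1\) columns
of the matrix are then linearly dependent, so \(\Delta_K(t)=0\).  A polygon with
at most \(N\) edges has a diagram with \(n<N^2\) crossings, and the minors are
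nonzero polynomials of degree less than \(n\).
\end{proof}

A \emph{screen} is a closed rectangle in \(\R^3\) with two vertical sides,
together with a color \(0\) or \(1\) and a choice of forward normal direction.
A \emph{system} is a finite family of screens whose vertical projections are
pairwise disjoint segments.

All paths below are polygonal.  Except at its endpoints, a path may meet a
screen only by \emph{piercing} it, that is, transversally at a point interior
both to the screen and to an edge of the path.  A path \emph{transports} real
numbers: as we travel along it, a forward piercing of a screen of color \(c\)
applies \(h_c\), and a backward piercing applies \(h_c^{-1}\).  A
\emph{connector} is a path with at least two edges that begins and ends at
interior points of the top sides of two screens.

\begin{proposition}[Doubling]\label{prop:doubling}
Let a system of \(r\) screens, with both colors present, be joined into a tree
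by \(r-1\) connectors having \(\ell\) edges in total.  Suppose that, for a given
\(t>0\), each connector transports the color of its initial screen to the color
of its final screen.  Then \(t\in\Rcal_{2\ell+6r}\).
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth]
    \draw[->] (0,-1) -- (0,1) node[above] {\(c\)};
    \draw     (1.4,0.2) -- (0.15,0.2);
    \draw[->] (-0.15,0.2) -- (-1.4,0.2);
    \draw[<-] (1.4,-0.2) -- (0.15,-0.2);
    \draw     (-0.15,-0.2) -- (-1.4,-0.2);
    \node at (0.8,0.5) {\(u\)};
    \node at (0.8,-0.5) {\(u\)};
    \node at (-0.8,0.55) {\(h_c(u)\)};
    \node at (-0.8,-0.55) {\(h_c(u)\)};
    \node at (0,-1.5) {(a)};
    \begin{scope}[xshift=4.3cm]
        \draw[->] (-1.2,-0.4) -- (1.2,0.4);
        \draw     (1.2,-0.4) -- (0.24,-0.08);
        \draw[->] (-0.24,0.08) -- (-1.2,0.4);
        \node at (-0.9,0.6) {\(u\)};
        \node at (0.9,0.6) {\(u\)};
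        \node at (0.9,-0.6) {\(u\)};
        \node at (0,-1.5) {(b)};
    \end{scope}
    \begin{scope}[xshift=9cm]
        \draw[->] (0.7,-1) -- (0.7,1) node[above] {\(u\)};
        \draw[<-] (-0.7,-1) -- (-0.7,1) node[above] {\(u\)};
        \draw (-1.8,0) -- (-0.85,0);
        \draw (-0.55,0) -- (0.55,0);
        \draw (0.85,0) -- (1.8,0);
        \node at (-1.35,0.3) {\(u'\)};
        \node at (0,0.3) {\(h_u(u')\)};
        \node at (1.35,0.3) {\(u'\)};
        \node at (0,-1.5) {(c)};
    \end{scope}
\end{tikzpicture}
\caption{A doubled connector passes under a screen boundary, twists, or passes
over another strand.}
\label{fig:crossings}
\end{figure}

\begin{proof}
Perturb the connectors into general position, sliding their endpoints along the
top sides.  They become embedded and disjoint, and their transports do not
change.  Project along a generic direction very close to the vertical.  The
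screen boundaries become disjoint thin parallelograms.  Orient each boundary so
that the forward direction crosses its top side from right to left.

Give each boundary the color of its screen.  Color each connector by starting
with the color of its initial screen and applying the crossing rule whenever it
passes under a boundary.  Ignore all other crossings for now.  A connector
traversing a parallelogram passes over both long sides, under both, or under the
top side only.  The first two cases have no net effect, because the two sides
have opposite directions.  The third case is exactly a piercing, and it applies
the corresponding map \(h_c^{\pm1}\).  At its endpoints a connector passes under
neither side.  By hypothesis, it therefore arrives with the color of its final
screen.

For each connector \(\gamma=q_0\cdots q_n\), take a copy \(\gamma'\) with
vertices \(q_i'=q_i+\varepsilon v_i\).  Here \(v_0\) points along the oriented
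top side at \(q_0\), the vector \(v_n\) points against the oriented top side at
\(q_n\), the other \(v_i\) are generic, and \(\varepsilon>0\) is small.  Since
\(n\ge2\), every edge has a generically displaced endpoint, so \(\gamma'\) is
disjoint from \(\gamma\).  Delete the segments \(q_0q_0'\) and \(q_n'q_n\) from
the boundaries, and insert \(\gamma\) and \(\gamma'\).  Because the connectors
form a tree, the result is a single embedded closed polygon \(K\).  It has at
most \(4r+2(r-1)+2\ell\) edges.  The boundary orientations extend to \(K\), with
\(\gamma\) and \(\gamma'\) running in opposite directions.

Color \(\gamma'\) in the same way as \(\gamma\).  The crossings of \(K\) are of
the three kinds shown in Figure~\ref{fig:crossings}.
\begin{itemize}
    \item[(a)] The pair \(\gamma,\gamma'\) passes under a boundary.  The rule
    holds by construction.
    \item[(b)] The pair twists, so that \(\gamma\) crosses the adjacent part of
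    \(\gamma'\).  By genericity this happens away from the crossings of the
    undoubled diagram.  All three colors agree, so the rule holds.
    \item[(c)] A strand of color \(u'\), belonging to a boundary, a connector,
    or a copy, passes under \(\gamma\) and \(\gamma'\) in succession.  These
    have a common color \(u\) and opposite directions.  Recoloring the short
    piece between them by \(h_u^{\pm1}(u')\) satisfies the rule at both
    crossings.  This piece passes over nothing, so no other crossing is
    affected.
\end{itemize}
We obtain a \(t\)-coloring in which both \(0\) and \(1\) occur.  By
Lemma~\ref{lem:few}, \(\Delta_K(t)=0\).
\end{proof}

\section{Words spelled by polygonal paths}

A path \emph{spells} the binary word \(c_1\cdots c_n\) if all its piercings are
forward and the pierced screens have colors \(c_1,\ldots,c_n\), in that order.
Call a word \emph{admissible} if it begins with \(0\) and ends with \(1\).  The
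next lemma uses stacks of screens as rulers that measure the position of each
edge.

\begin{lemma}[Many words from few edges]\label{lem:words}
There is an absolute constant \(b\) with the following property.  For all
\(m,k\ge1\), there is a system of \(24m\) screens in which at least
\((m/b)^{3k}\) admissible words are spelled by paths with \(k+1\) edges.  No
screen lies directly above an endpoint of these paths.
\end{lemma}

\begin{proof}
Take a horizontal equilateral triangle of side \(100\).  Let \(B_0,B_1,B_2\) be
the open unit balls about its corners, with indices read modulo \(3\).  For the
side from \(B_i\) to \(B_{i+1}\), use orthonormal coordinates \((x,y,z)\), with
\(z\) vertical, in which that side runs from \((0,0,0)\) to \((100,0,0)\).
Along it place four \emph{rulers}, numbered \(\rho=1,2,3,4\).  For \(\rho=1,2\),
the ruler consists of the \(2m\) screens
\[
    x=20\rho+\frac{j}{2m^2},\qquad
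    -1+\frac jm\le y\le2,\qquad |z|\le2
    \qquad(0\le j<2m).
\]
For \(\rho=3,4\), use the same formulas with \(y\) and \(z\) exchanged.  Color
the four rulers \(0,1,0,1\) in order, and let forward mean increasing \(x\).
The three sides together carry a system of \(24m\) screens.

A generic segment from \(B_i\) to \(B_{i+1}\) stays at distance less than \(1\)
from its side of the triangle, so it misses the rulers on the other two sides.
Its line is the graph of affine functions \(y(x),z(x)\) whose slopes have
absolute value less than \(1\).  Each ruler has thickness less than \(1/m\).
Thus, for \(\rho=1,2\) and \(\eta=m(y(20\rho)+1)\), the segment pierces screen
\(j\) if \(j\le\eta-1\) and misses it if \(j\ge\eta+1\).  It always pierces
screen \(0\).  The number \(\nu_\rho\) of pierced screens therefore satisfies
\[
    \nu_\rho\ge1,\qquad
    \left|\frac{\nu_\rho}{m}-1-y(20\rho)\right|\le\frac2m.
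\]
The same holds for \(\rho=3,4\) with \(z\) in place of \(y\).  The segment
spells \(0^{\nu_1}1^{\nu_2}0^{\nu_3}1^{\nu_4}\).  The exponents determine
\(y(20),y(40),z(60),z(80)\) to within \(2/m\), and hence determine both affine
functions to within \(O(1/m)\) on \(-1\le x\le101\).

Now consider generic paths \(q_0\cdots q_{k+1}\) with \(q_i\in B_i\).  Each
spells an admissible word whose run lengths are the exponents of its successive
edges.  Suppose that \(q_0'\cdots q_{k+1}'\) spells the same word.  For
\(1\le i\le k\), the point \(q_i'\) then lies within \(O(1/m)\) of both lines
\(q_{i-1}q_i\) and \(q_iq_{i+1}\).  These lines meet at \(q_i\) at an angle
between \(50^\circ\) and \(70^\circ\).  Consequently
\[
    |q_i-q_i'|\le b/m\qquad(1\le i\le k)
\]
for an absolute constant \(b\).

In each ball choose a maximal set of points at mutual distances greater than
\(b/m\).  The closed balls of radius \(b/m\) about these points cover the unit
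ball, so there are at least \((m/b)^3\) of them.  Let \(q_1,\ldots,q_k\) range
independently over the chosen sets, and perturb each path slightly to make it
generic.  Different choices spell different words.
\end{proof}

A path that spells \(w=c_1\cdots c_n\) transports \(1\) to
\[
    P_w(t)=h_{c_n}\circ\cdots\circ h_{c_1}(1),
\]
which is a polynomial in \(t\).

\begin{lemma}[A root determines its word]\label{lem:root}
For every admissible word \(w\), there is a number \(t_w\in(0,\frac12)\) with
\[
    P_w(t_w)=4t_w(1-t_w).
\]
Different admissible words give different numbers \(t_w\).
\end{lemma}

\begin{proof}
For \(0<t\le\frac12\), the increasing maps \(h_0\) and \(h_1\) send \([0,1]\)
onto \([0,t]\) and \([1-t,1]\), respectively.  Hence \(0\le P_w(t)<1\) for every
word \(w\) beginning with \(0\).  If \(w\) also ends with \(1\), then
\(P_w(0)=1\).  Thus \(P_w(t)-4t(1-t)\) is positive at \(0\) and negative at
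\(\frac12\), and it has a root \(t_w\) in between.

For \(t<\frac12\) the two intervals are disjoint.  Given \(t\), the value
\(P_w(t)\) therefore reveals the last letter of \(w\).  Undo that letter and
repeat; the word is exhausted exactly when the value \(1\) is reached.  Since
\(t_w\) determines \(P_w(t_w)=4t_w(1-t_w)\), it determines \(w\).
\end{proof}

\section{The lower bound and the growth order}

\begin{theorem}[Finite lower bound]\label{thm:finite}
If \(m,k\ge1\) and \(N\ge2k+300m\), then
\[
    |\Rcal_N|\ge(m/b)^{3k}.
\]
\end{theorem}

\begin{proof}
Take the system of Lemma~\ref{lem:words} and one of the words \(w\) that it
supplies.  By Lemma~\ref{lem:root}, it suffices to show that \(t=t_w\) belongs
to \(\Rcal_N\).

Two points with no screen directly above them can be joined, without any
piercing, by two edges that meet at a sufficiently high point.  Call this a
\emph{hop}.  Join the screens of color \(0\) in a chain by hops between their
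top sides, and do the same for color \(1\).  These \(24m-2\) connectors satisfy
the transport condition of Proposition~\ref{prop:doubling}.

One more connector completes the tree.  Start on a screen of color \(1\), hop to
the path that spells \(w\), and follow it.  This transports \(1\) to
\(4t(1-t)\).  We can now apply any of \(h_0^{\pm1},h_1^{\pm1}\) at the cost of a
hop and one short edge through a screen.  Since
\[
    h_0^{-1}(u)=u/t,\qquad h_0\circ h_1^{-1}(u)=u-(1-t),
\]
nine such piercings give
\[
    (h_0\circ h_1^{-1})^4\circ h_0^{-1}\bigl(4t(1-t)\bigr)=0.
\]
Finish with a hop to a screen of color \(0\).  This connector transports \(1\)
to \(0\) and has \(2+(k+1)+27+2=k+32\) edges.

Proposition~\ref{prop:doubling} now applies with \(r=24m\) and
\(\ell=k+48m+28\), and
\[
    2\ell+6r=2k+240m+56\le N.\qedhere
\]
\end{proof}

For large \(N\), choose
\[
    m=\left\lfloor\frac{N}{\log N}\right\rfloor,\qquad
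    k=\left\lfloor\frac{N-300m}{2}\right\rfloor
     =\frac N2-O\!\left(\frac{N}{\log N}\right).
\]
Theorem~\ref{thm:finite} gives
\begin{equation}\label{eq:roots}
    \log|\Rcal_N|\ge\frac32N\log N-\frac32N\log\log N-O(N).
\end{equation}
Combining this with Lemma~\ref{lem:few} and Theorem~\ref{thm:upper} proves the
main result.

\begin{corollary}[Asymptotic bounds]\label{cor:main}
As \(N\to\infty\),
\[
    N^{(3/2+o(1))N}\le|\Kcal_N|\le N^{(3+o(1))N}.
\]
In particular, \(\log|\Kcal_N|=\Theta(N\log N)\).
\end{corollary}

The statement about prime satellite knots follows from two classical facts.  If
\(K\) is nontrivial and \(K'\) is its \((2,q)\)-cable, with \(q\) odd, then the
satellite \(K'\) is prime \cite{Schubert}, and \(\Delta_K(t^2)\) divides
\(\Delta_{K'}(t)\) \cite{Seifert}.

\begin{corollary}[Prime satellite knots]\label{cor:prime}
The set \(\Kcal_N\) contains at least \(N^{(3/4+o(1))N}\) prime satellite knots.
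\end{corollary}

\begin{proof}
Put \(M=\lfloor(N-1)/2\rfloor\) and let \(t\in\Rcal_M\).  Choose a generic
\(M\)-gon \(K\) with \(\Delta_K(t)=0\); it is necessarily knotted.  Under a
small generic translation, \(K\) sweeps out an embedded annulus made of \(M\)
parallelograms.  In one of them, replace the two long sides by the diagonals,
and bend one diagonal slightly at its midpoint to avoid the other.  This half
twist turns the boundary of the annulus into a \((2,q)\)-cable \(K'\) of \(K\)
with \(2M+1\le N\) edges.  It is a prime satellite knot, and
\(\Delta_{K'}(\sqrt t)=0\).  By Lemma~\ref{lem:few}, at least \(|\Rcal_M|/N^2\)
knot types arise in this way.  Now apply \eqref{eq:roots}.
\end{proof}

\section{Proof boundary and the remaining gap}

Apart from elementary general position, Corollary~\ref{cor:main} has two
external inputs: Warren's theorem, and the description of the Alexander
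polynomial as a minor of the coloring matrix.  The two facts about cables enter
only in Corollary~\ref{cor:prime}.  No result of \cite{KolpakovRivin} or
\cite{MalyutinStupakov} is used.  The constants in Theorem~\ref{thm:finite} are
not optimized, and we claim an improvement on the finite lower bound of
\cite{KolpakovRivin} only for large \(N\).

The exponents in Corollary~\ref{cor:main} differ by a factor of two.
Lemma~\ref{lem:words} records all three coordinates of each interior vertex, but
doubling then spends a second vertex that records nothing.

\begin{question}[Sharp exponent]
Is \(|\Kcal_N|=N^{(3+o(1))N}\)?
\end{question}

\end{document}
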